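\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}

\newcommand{\lct}{\operatorname{lct}}
\newcommand{\DF}{\operatorname{DF}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}

\title[A direct proof of the Fujita--Odaka criterion]
{A direct proof of the Fujita--Odaka criterion for K-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujita and Odaka showed that a $\Q$-Fano variety is K-semistable if
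$\delta\ge 1$ and uniformly K-stable if $\delta>1$.
We derive this directly from the definition by test configurations.
A single basis type divisor bounds the discrepancies of all components of
the central fibre at once, and one intersection number finishes the proof.
The argument uses no valuative criterion, minimal model program, volume
function or pluripotential theory.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the most widely used sufficient condition for the
K-stability of a Fano variety. K-stability was defined by Tian \cite{Tia97}
and Donaldson \cite{Don02} in connection with K\"ahler--Einstein metrics, and
its uniform version is studied in \cite{Der16, BHJ17}. The definition involves
all test configurations of the variety. Fujita and Odaka \cite{FO18} found that
it is enough to control the singularities of certain anticanonical divisors on
the variety itself. The converse, for semistability and uniform stability,
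is due to Blum and Jonsson \cite{BlJ20}.

The proof in \cite{FO18} is a reduction to the valuative criterion of Fujita
\cite{Fjt19a} and Li \cite{Li17}, and the needed half of that criterion was
obtained from the minimal model program \cite{LX14}. Fujita later simplified
the proof of the criterion \cite{Fjt19b}. Boucksom and Jonsson
\cite{BoJ18, BoJ23} replaced the minimal model program by non-Archimedean
pluripotential theory. These arguments all pass through the expected vanishing
order of anticanonical sections along a valuation. We show that this
intermediate invariant can be left out.

\subsection*{Notation}

\begin{itemize}
\item The ground field $\Bbbk$ is algebraically closed of characteristic zero.

\item $X$ is a $\Q$-Fano variety: it is projective and klt, and $-K_X$ is
ample. We fix a Weil divisor $K_X$ in the canonical class and put
$n:=\dim X\ge 1$ and $V:=(-K_X)^n$.

\item For a $\Q$-divisor $B$ on a normal projective variety $Y$, we write
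\[
H^0(B):=\{f\in\Bbbk(Y)^\times\mid \dv(f)+B\ge 0\}\cup\{0\}
\]
and $h^0(B):=\dim H^0(B)$. The coefficient of a prime divisor $G$ in $B$ is
$\ord_G B$.

\item We put $N_k:=h^0(-kK_X)$, and $D_f:=\dv(f)-kK_X$ for nonzero
$f\in H^0(-kK_X)$. We do not require $kK_X$ to be Cartier.

\item Discrepancies and log canonicity are as in \cite[\S 2.3]{KM98}, and
$\lct$ is the log canonical threshold.
\end{itemize}

\begin{definition}[\cite{FO18}]
Suppose $N_k>0$. A $\Q$-divisor is of \emph{$k$-basis type} if it equals
\[
\frac{1}{kN_k}\sum_{i=1}^{N_k}D_{f_i}
\]
for some basis $(f_i)$ of $H^0(-kK_X)$. Let $\delta_k(X)$ be the infimum of
$\lct(X;D)$ over these divisors $D$, and let
$\delta(X):=\limsup_{k\to\infty}\delta_k(X)$.
\end{definition}

Here is the result that we reprove.

\begin{theorem}[{\cite[Theorem 0.3]{FO18}}]\label{main}
A $\Q$-Fano variety $X$ is K-semistable when $\delta(X)\ge 1$, and uniformly
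K-stable when $\delta(X)>1$.
\end{theorem}

The idea is as follows. The sections on a test configuration, sorted by weight,
single out a flag in $H^0(-kK_X)$. Take a basis adapted to it. The
corresponding divisor $D$ has to vanish to a definite order along every
component of the central fibre. If $(X,cD)$ is log canonical, the discrepancy
of each component is at least $c$ times that order. Intersecting with the
polarization shows that the Donaldson--Futaki invariant is at least $c-1$
times the minimum norm. Apart from basic intersection theory, the only tools
are Hilbert polynomials and log resolutions.

This lower bound is already known from \cite{BoJ23}; what we offer is the
proof. The plan of finding an effective divisor in the central fibre comes
from Odaka and Sano \cite{OS12}. The closest earlier argument is Fujita's
treatment of Berman--Gibbs stability \cite{Fjt16}, which uses the same adapted
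basis.

Section \ref{prep} recalls the definitions and two standard lemmas, with
proofs. Section \ref{proof} proves Theorem \ref{main}. Section \ref{relation}
compares the argument with the earlier ones.

\section{Test configurations and their invariants}\label{prep}

We use the definitions of \cite[\S 2.1]{Fjt19a}, on which \cite{FO18} is based.
A \emph{test configuration} $(\cX,\cL)$ of $(X,-K_X)$, always taken normal and
ample, consists of
\begin{itemize}
\item a normal variety $\cX$ with a $\Gm$-action and an equivariant projective
surjection onto $\mathbb{A}^1=\Spec\Bbbk[t]$;
\item a relatively ample, linearized $\Q$-line bundle $\cL$;
\item over $\{t\ne 0\}$, an equivariant identification of $(\cX,\cL)$ with
$(X,-K_X)\times\{t\ne0\}$, where $\Gm$ acts only by scaling $t$.
\end{itemize}
Gluing in the product family over $\PP^1\setminus\{0\}$ gives
$(\bar\cX,\bar\cL)\to\PP^1$.

Let $Z$ be the normalized graph of $X\times\PP^1\dashrightarrow\bar\cX$.
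It has a $\Gm$-action and projections
\[
\Pi\colon Z\to X\times\PP^1,\qquad \Theta\colon Z\to\bar\cX,\qquad
p\colon Z\to X.
\]
Let $Z_0$ and $Z_\infty\simeq X$ be its fibres over $0$ and $\infty$, so that
$\dv(t)=Z_0-Z_\infty$. Both $\Pi$ and $\Theta$ are isomorphisms over
$\PP^1\setminus\{0\}$. Hence there is a $\Q$-Cartier $\Q$-divisor $E$
supported on $Z_0$ such that
\[
\Theta^*\bar\cL\sim_\Q L:=M+E,\qquad\text{where } M:=p^*(-K_X).
\]
The relative canonical divisor $R:=K_Z-\Pi^*K_{X\times\PP^1}$ is also
supported on $Z_0$.

\begin{definition}\label{Kdef}
Put $e:=(L^{n+1})/((n+1)V)$. The \emph{Donaldson--Futaki invariant}, the
\emph{$J$-norm} and the \emph{minimum norm} of $(\cX,\cL)$ are
\begin{align*}
\DF(\cL)&:=V^{-1}(\bar\cL^n\cdot K_{\bar\cX/\PP^1})+ne,\\
J(\cL)&:=V^{-1}(L\cdot M^n)-e,\\
\|\cL\|&:=V^{-1}(L^n\cdot M)-ne.
\end{align*}
We call $X$ \emph{K-semistable} if $\DF\ge 0$ for all test configurations, and
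\emph{uniformly K-stable} if there is $\varepsilon>0$ such that
$\DF\ge\varepsilon J$ for all of them.
\end{definition}

This expression for $\DF$ agrees, up to a positive normalization, with
Donaldson's definition by weights \cite{Wan12, Od13}. Dervan \cite{Der16}
defines uniform stability with $\|\cdot\|$ in place of $J$. Our proof covers
both versions.

We have $K_{\bar\cX/\PP^1}\sim_\Q\Theta_*(R-M)$ and $(L^n\cdot Z_0)=V$.
The projection formula and $M=L-E$ therefore give
\begin{equation}\label{DF}
\DF(\cL)+\|\cL\|=\frac{(L^n\cdot R)}{V},\qquad
\|\cL\|=\frac{\bigl(L^n\cdot(eZ_0-E)\bigr)}{V}.
\end{equation}

Twisting $\bar\cL$ by $m$ times the central fibre replaces $E$ by $E+mZ_0$.
The divisor $Z_\infty\sim Z_0$ is disjoint from $Z_0$, and both $L$ and $M$
restrict to $-K_X$ on it. So the twist adds $jmV$ to $(L^j\cdot M^{n+1-j})$,
adds $m$ to $e$, and preserves $(L^n\cdot R)$. Thus $\DF$, $J$, $\|\cdot\|$
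and the divisor $eZ_0-E$ are unchanged. Taking $m\gg0$, \emph{we assume from
now on that $\bar\cL$ is ample and $E\ge 0$.} In particular $L$ is nef.

The first lemma is asymptotic Riemann--Roch. We need it without any
divisibility condition on $k$, because $\delta(X)$ is an upper limit over
all $k$.

\begin{lemma}\label{RR}
We have $N_k>0$ for $k\gg0$, and
\[
e_k:=\frac{h^0(kL)-N_k}{kN_k}\longrightarrow e\qquad(k\to\infty).
\]
\end{lemma}

\begin{proof}
Choose $r>0$ such that $rL$ is Cartier and
$\cO_Z(rL)\simeq\Theta^*\mathcal{A}$ for an ample line bundle $\mathcal{A}$.
For $k=qr+j$ with $0\le j<r$, we have
\[
H^0(kL)\simeq H^0\bigl(\bar\cX,\,
\Theta_*\cO_Z(\lfloor jL\rfloor)\otimes\mathcal{A}^{q}\bigr).
\]
The $r$ sheaves $\Theta_*\cO_Z(\lfloor jL\rfloor)$ have rank one, so their
Hilbert polynomials give $h^0(kL)=(L^{n+1})k^{n+1}/(n+1)!+O(k^n)$.
The same reasoning on $X$ gives $N_k=Vk^n/n!+O(k^{n-1})$.
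\end{proof}

The second lemma serves only to pass from one norm to the other.

\begin{lemma}[{cf.\ \cite[Proposition 7.8]{BHJ17}}]\label{norms}
We have $\|\cL\|\ge J(\cL)/n\ge0$.
\end{lemma}

\begin{proof}
Put $b_j:=V^{-1}(L^j\cdot M^{n+1-j})-je$. Then $b_0=b_{n+1}=0$, $b_1=J(\cL)$
and $b_n=\|\cL\|$, so it suffices to show that the sequence $(b_j)$ is concave.
For $1\le j\le n$, we have
\[
V(b_{j+1}-2b_j+b_{j-1})=(E^2\cdot C),\qquad C:=L^{j-1}\cdot M^{n-j}.
\]
Pull everything back to a resolution of $Z$. There write $Z_0=\sum G_i$ and
$E=\sum x_iG_i$, where the $G_i$ are positive multiples of distinct prime
divisors. Since $(G_i\cdot Z_0\cdot C)=0$ and $C$ is a product of nef classes,
\[
(E^2\cdot C)=-\sum_{i<l}(x_i-x_l)^2\,(G_i\cdot G_l\cdot C)\le0.\qedhere
\]
\end{proof}

\section{Via one basis type divisor}\label{proof}

\subsection{An inequality on the central fibre}

We keep the test configuration and the notation of Section \ref{prep}.
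Theorem \ref{main} will follow at once from the next inequality of divisors.

\begin{theorem}\label{key}
For every real number $c$ with $0<c\le\delta(X)$, we have
\[
R\ \ge\ c\,(eZ_0-E).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{key}]
We begin by producing the divisor.

\begin{lemma}\label{basis}
If $N_k>0$, then some $D$ of $k$-basis type satisfies $p^*D\ge e_kZ_0-E$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{basis}]
Since $Z\setminus Z_0=X\times\Spec\Bbbk[t^{-1}]$, every element of $H^0(kL)$
is a polynomial in $t^{-1}$ with coefficients in $H^0(-kK_X)$. The divisor $L$
is $\Gm$-invariant, because $p$ is invariant and the connected group $\Gm$
preserves each component of $Z_0$. So $H^0(kL)$ is stable under scaling $t$,
which means that
\[
H^0(kL)=\bigoplus_{a\ge0}t^{-a}W_a
\]
for some subspaces $W_a\subset H^0(-kK_X)$, almost all zero. For nonzero
$f\in H^0(-kK_X)$ and $a\ge0$, we have
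$\dv(t^{-a}f)+kL=p^*D_f+kE-aZ_0+aZ_\infty$. Thus
\begin{equation}\label{Wa}
f\in W_a\iff p^*D_f\ge aZ_0-kE.
\end{equation}
As $E\ge0$, it follows that $H^0(-kK_X)=W_0\supset W_1\supset\cdots$.

Choose a basis $(f_i)$ of $W_0$ which contains a basis of each $W_a$. Let
$a_i$ be the largest $a$ with $f_i\in W_a$. Then
\[
\sum_i a_i=\sum_{a\ge1}\dim W_a=h^0(kL)-N_k=kN_ke_k.
\]
Add the inequalities $p^*D_{f_i}\ge a_iZ_0-kE$ given by \eqref{Wa}, and divide
by $kN_k$.
\end{proof}

By continuity we may assume that $c$ is rational and $c<\delta(X)$. Then
$\delta_k(X)>c$ for infinitely many $k$. Take such a $k$, and take $D$ as in
Lemma \ref{basis}. The pair $(X,cD)$ is log canonical, and hence so is
\[
\bigl(X\times\PP^1,\ cD\times\PP^1+X\times\{0\}\bigr).
\]
Indeed, let $\sigma\colon Y\to X$ be a log resolution of $(X,D)$, and write
$K_Y+B=\sigma^*(K_X+cD)$. The displayed pair pulls back to $Y\times\PP^1$ with
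boundary $B\times\PP^1+Y\times\{0\}$. This divisor has simple normal crossing
support and coefficients at most $1$, which implies log canonicity
\cite[Lemma 2.30 and Corollary 2.31]{KM98}.

Let $G$ be any component of $Z_0$. Its discrepancy for the displayed pair is
$\ord_G(R-c\,p^*D-Z_0)$, and this is at least $-1$. Since $\ord_GZ_0\ge1$, we
obtain
\[
\ord_GR\ \ge\ c\,\ord_G(p^*D)\ \ge\ c\,\ord_G(e_kZ_0-E).
\]
Now let $k\to\infty$ along the chosen values, and use Lemma \ref{RR}. The
theorem follows, because $R$ and $E$ are supported on $Z_0$.
\end{proof}

\subsection{K-stability}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\cX,\cL)$ be any test configuration, and let $0<c\le\delta(X)$ be real.
Since $L$ is nef, we may intersect the inequality of Theorem \ref{key} with
$L^n$. By \eqref{DF}, the result is
\begin{equation}\label{bound}
\DF(\cL)\ \ge\ (c-1)\,\|\cL\|.
\end{equation}
If $\delta(X)\ge1$, the choice $c=1$ gives $\DF(\cL)\ge0$. If $\delta(X)>1$,
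fix $c$ with $1<c\le\delta(X)$. Then Lemma \ref{norms} gives
$\DF(\cL)\ge\frac{c-1}{n}J(\cL)$, and the constant $\frac{c-1}{n}>0$ does not
depend on the test configuration.
\end{proof}

\section{Relation with the earlier proofs}\label{relation}

Nothing in this section is used above.

\subsection{The valuative and non-Archimedean proofs}

For a divisorial valuation $v$ on $X$, let $A(v)$ be its log discrepancy and
$S(v)$ its expected vanishing order, which is an integral of volumes.
Fujita and Odaka choose a basis adapted to each $v$ and pass to the limit to
get $A(v)\ge\delta(X)S(v)$. One must then return from $S$ to test
configurations. That is the work done by the valuative criterion
\cite{Fjt19a, Li17, Fjt19b}; see \cite{Xu25} for a textbook account.

Boucksom and Jonsson \cite{BoJ18, BoJ23} make this return as follows. They
identify $S(v)$ with the energy of a Dirac mass on the Berkovich space. They
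identify $\|\cL\|$ with the energy of the Monge--Amp\`ere measure of the test
configuration, which is supported on the valuations attached in \cite{BHJ17}
to the components of $Z_0$. Convexity of the energy then gives \eqref{bound}.
If $\varphi$ is the potential of the test configuration, Theorem \ref{key}
corresponds in their language to the two ends of the chain
\[
A(v)\ \ge\ \delta(X)\,S(v)\ \ge\ \delta(X)\,\bigl(e-\varphi(v)\bigr).
\]

Our proof never forms the middle term. The basis is adapted to the test
configuration instead of a valuation, so the same divisor serves for all
components of $Z_0$, and these need not be converted into valuations on $X$.
The dimensions to be counted are then those of the sections of semiample
divisors. This is why Hilbert polynomials can replace the theory of volumes
and energies.

\subsection{The alpha invariant and Berman--Gibbs stability}

Odaka and Sano \cite{OS12} bound $\DF$ by comparing $R$ with $E$ component by
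component, using the alpha invariant. Fujita \cite{Fjt16} does the same with
the Berman--Gibbs invariant $\gamma(X)$. The flag and the dimension count in
Lemma \ref{basis} correspond to \cite[Lemma 4.1]{Fjt16}. Moreover,
\cite[Claim 5.1]{Fjt16} is the analogue of Theorem \ref{key} for $\gamma(X)$,
keeping the term $\ord_GZ_0-1$ that we discarded.

To get from the basis to that inequality, Fujita forms its determinant on
$X^{N_k}$ and applies the summation formula for multiplier ideals, first on
$X^{N_k}$ and then on $X\times\mathbb{A}^1$ \cite[Proposition 4.2]{Fjt16}.
Here the corresponding step is to add the $N_k$ inequalities \eqref{Wa}.
Since $\delta(X)\ge\gamma(X)$ by \cite{FO18}, the resulting theorem contains
his.

Bases adapted to a family also play a central role in \cite{BX19, CP21}, where
the $\delta$-criterion is an input. For smooth complex $X$, Hashimoto
\cite{Has21} relates the individual numbers $\delta_k(X)$ to test
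configurations by analytic means, through balanced metrics.

\end{document}
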